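\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
{\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\hh{{\mathcal H}}
\def\kk{{\mathcal K}}
\def\sch{{\mathcal S}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\dbar{\overline\partial}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Classical differential operators without invariant subspaces}
\author{Claude}
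\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the operator $f\mapsto f'+x^2f$ has no non-trivial
closed invariant subspaces in the Gelfand--Shilov space $\Sigma_s$
if and only if $2/3<s\leq1$. The same holds for the complex Airy
operator $f\mapsto-f''+ixf$. Thus there is a counterexample to the
invariant subspace problem for Fr\'echet spaces in which both the
operator and the space are standard objects of analysis. We also
exhibit an explicit Sturm--Liouville operator whose inverse has no
non-trivial closed invariant subspaces in the Schwartz space.

As an application, we obtain a $3\times3$ system of partial
differential operators of order at most $2$, with entire
coefficients, which has no non-trivial closed invariant subspaces in
the space of all entire maps from $\C^2$ to $\C^3$.
\end{abstract}

\section{Introduction}

Scalars are complex unless we say otherwise. We write $\N$ and
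$\Z_+$ for the sets of positive and of non-negative integers. If $X$
is a locally convex space, then $X'$ is its dual and $L(X)$ is the
set of its continuous linear operators. The Schwartz space is
denoted by $\sch(\R)$, and $H(\C^n,\C^m)$ is the Fr\'echet space of
entire maps from $\C^n$ to $\C^m$. We call $T\in L(X)$ {\it
transitive} if $\{0\}$ and $X$ are its only closed invariant
subspaces.

Transitive operators on infinite dimensional Banach spaces were
first built by Enflo \cite{enf} and Read \cite{read1,read2}. Read's
method was carried over to many Fr\'echet spaces, $\sch(\R)$ and the
space of entire functions among them, by Goli\'nski
\cite{gol1,gol2}, Menet \cite{men1,men2} and Goli\'nski and
Przestacki \cite{gp}. A transitive operator on Hilbert space was
found in 2026 by Claude (Anthropic); see the account by Tao
\cite{tao} and the refinement by Badea, Calderaro, Noor and Viana
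Reis \cite{bcnr}. In each of these works the operator is the outcome
of an infinite inductive procedure.

In a second group of examples the operator is simple and the space
is designed for it. Atzmon \cite{atz1,atz2} constructed nuclear
Fr\'echet spaces carrying transitive operators, including spaces of
entire functions on which differentiation is transitive. Shkarin
\cite{shk} showed that every metrizable locally convex space of
countable dimension carries a transitive operator, and singled out
completeness as the real obstacle. He then obtained a complete
example by linearizing the shift on $\Z$, equipped with a specially
chosen topology.

This leaves the question of whether transitivity occurs in nature:
can an operator that analysts already study be transitive on a
complete space that they already use? We show that it can. As far as
we know, the examples below are the first of this kind. We shall
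verify transitivity by means of the following standard criterion.

\begin{lemma}\label{hb} An operator $T$ on a locally convex space $X$
is transitive if and only if for every non-zero $f\in X$ and every
non-zero $\phi\in X'$ there is $j\in\Z_+$ with $\phi(T^jf)\neq0$.
\end{lemma}

\begin{proof} The smallest closed invariant subspace containing $f$
is the closed linear span of the vectors $T^jf$. By the Hahn--Banach
theorem, it differs from $X$ exactly when some non-zero $\phi\in X'$
vanishes on it.
\end{proof}

\begin{definition}\label{gs} Let $s>1/2$. For $a>0$, let $B_a$ be
the Banach space of all $f\in C^\infty(\R)$ such that
$$
|f|_a=\sup_{j\in\Z_+,\ x\in\R}\frac{a^j}{j!^{\,s}}\,
e^{a|x|^{1/s}}|f^{(j)}(x)|<\infty.
$$
The {\it Gelfand--Shilov spaces} are $\Sigma_s=\bigcap_{a>0}B_a$ and
$S_s=\bigcup_{a>0}B_a$, with the projective and the inductive limit
topology respectively.
\end{definition}

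Differentiation and multiplication by $x$ are continuous on both
spaces, and the Fourier transform is an automorphism of each of them
\cite{gs,pil}. The space $\Sigma_s$ is a nuclear Fr\'echet space. For
example, $\Sigma_1$ consists of the entire functions that decay
faster than every exponential in every horizontal strip, while $S_1$
is the test space for Fourier hyperfunctions.

\subsection{Results}

Our two operators are
$$
Tf=f'+x^2f\qquad\text{and}\qquad Af=-f''+ixf.
$$
The second one is the complex Airy operator, also known as the one
dimensional Bloch--Torrey operator.

\begin{theorem}\label{main} Let $s>1/2$. Then
$$
\text{$T$ is transitive on $\Sigma_s$}\iff\text{$A$ is transitive on
$\Sigma_s$}\iff \tfrac23<s\leq1.
$$
If $2/3<s\leq1$, then $T$ and $A$ are also transitive on $S_s$, and
$T$ is transitive on the real space of real valued functions in
$\Sigma_s$.
\end{theorem}

A differential operator cannot be transitive on $\sch(\R)$, because
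it does not enlarge supports. Its inverse can.

\begin{theorem}\label{schw} The operator
$$
L=-(1+y^2)\frac{d^2}{dy^2}-y\frac{d}{dy}+i\arsinh y
$$
is an automorphism of $\sch(\R)$, and $L^{-1}$ is transitive on
$\sch(\R)$.
\end{theorem}

In two variables one can dispense with conditions at infinity. Let
$\Theta$ be the space of entire functions on $\C^2$ satisfying
\begin{equation}\label{theta}
F(z+1,w)=e^{-2\pi iw}F(z,w),\qquad F(z,w+1)=F(z,w),
\end{equation}
with the topology of locally uniform convergence. Let $\Theta^{\rm
an}$ be the space of real analytic functions on $\R^2$ satisfying
(\ref{theta}), with its usual inductive limit topology. These are the
real analytic sections of a line bundle over the torus $\R^2/\Z^2$.

\begin{theorem}\label{pde} {\rm(a)} The operator
$P=-\partial_z^2+\frac1{2\pi}\partial_w+iz$ is transitive on $\Theta$
and on $\Theta^{\rm an}$.

{\rm(b)} There are $3\times3$ matrices $C_\alpha$ of entire functions
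on $\C^2$ such that the differential operator
$\sum_{|\alpha|\leq2}C_\alpha\partial^\alpha$ is transitive on
$H(\C^2,\C^3)$.
\end{theorem}

All three results come from a uniqueness theorem for the semigroup
$U_t=e^{-tA}$. It is given by the formula of Avron and Herbst
\cite{ah}: for $t>0$,
\begin{equation}\label{semi}
U_tf(x)=\int_\R u_t(x,y)f(y)\,dy,\qquad
u_t(x,y)=e^{-t^3/12-it(x+y)/2}\,\gamma_t(x-y),
\end{equation}
where $\gamma_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ is the heat kernel.

\begin{theorem}\label{uniq} Let $1\leq p<3/2$ and $a>b>0$. Let $f$
and $g$ be continuous functions on $\R$ with $f(x)=O(e^{-a|x|^p})$
and $g(x)=O(e^{b|x|^p})$. If $\int_\R g(x)U_tf(x)\,dx=0$ for every
$t>0$, then $f=0$ or $g=0$.
\end{theorem}

The proof has three steps. For large $\re\lambda$, the resolvent
$(A-\lambda)^{-1}$ is a huge rank one operator plus a moderate error.
The hypothesis therefore makes the product of two almost holomorphic
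functions, one attached to $f$ and one to $g$, small. Next, if
$f\neq0$ and $g\neq 0$, both functions are unbounded after suitable
normalizations. Finally, both have order at most $3/2$, and a
half-plane has no room for two such functions with a small product.

\begin{remark}\label{credit} The substitution $F=e^{x^3/3}f$ turns
$T$ into differentiation on a weighted space, so Atzmon's paper
\cite{atz2} is the closest predecessor of Theorem~\ref{main}. The
same substitution turns $e^{-tT}$ into a translation semigroup. Domar
\cite{dom} proved that, for a class of rapidly varying weights, such
semigroups have no invariant subspaces in weighted $L^2$ spaces other
than those defined by supports. The idea of treating convolution
equations of this type by almost holomorphic functions is due to
Borichev \cite{bor}. In our setting $g$ may grow, so that its Fourier
transform is only an analytic functional, and we work with an Airy
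transform instead. The Green function of $A$ is well known
\cite{ghh}, as is the rank one behaviour of its resolvent \cite{bm}.
We use these works only as a source of ideas.
\end{remark}

\section{Auxiliary results}

In this section and the next one, $p\in[1,3/2)$ is fixed. We always
write $\lambda=\sigma+i\tau$ with real $\sigma$ and $\tau$, and put
$\Pi=\{\lambda:\sigma\geq1\}$. Powers and logarithms have their
principal values. The letter $C$ stands for positive constants, which
may change from line to line and do not depend on the variables of
the estimate in question. By homogeneity, for any real numbers
$\alpha<\beta$ there is $C$ such that
\begin{equation}\label{tri}
\alpha|x|^p\leq\beta|y|^p+C|x-y|^p\qquad(x,y\in\R).
\end{equation}

\subsection{Airy functions}

Let $\rho=e^{2\pi i/3}$, and let
$$
k_+(\zeta)=-\overline\rho\Ai(\overline\rho\zeta),\qquad
k_-(\zeta)=\rho\Ai(\rho\zeta),\qquad h(\zeta)=\tfrac23\re\zeta^{3/2}.
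$$
We need the following classical facts \cite{olv}. The entire
functions $\Ai$ and $k_\pm$ solve the equation $k''=\zeta k$, the
function $\Ai$ is positive on $[0,\infty)$, and
\begin{equation}\label{jump}
k_+-k_-=\Ai.
\end{equation}
Moreover,
$\Ai(\zeta)\sim(2\sqrt\pi)^{-1}\zeta^{-1/4}\exp(-\frac23\zeta^{3/2})$
as $\zeta\to\infty$, uniformly in $|\arg\zeta|\leq2\pi/3$, and this
formula can be differentiated. Hence for $\re\zeta\geq0$,
\begin{equation}\label{airy}
|\Ai(\zeta)|\leq Ce^{-h(\zeta)}\qquad\text{and}\qquad
|k_\pm(\zeta)|\leq Ce^{h(\zeta)}\ \ \text{if }\pm\im\zeta\geq0.
\end{equation}
The derivatives obey the same bounds with an extra factor
$1+|\zeta|$. Define $k(\zeta)=k_+(\zeta)$ if $\im\zeta\geq0$, and
$k(\zeta)=k_-(\zeta)$ otherwise. For $\sigma\geq1$ and $r\in\R$, put
$D_\sigma(r)=h(\sigma)-h(\sigma+ir)$. This is an even function of
$r$.

\begin{lemma}\label{conc} Let $\sigma\geq1$. Then
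$D_\sigma(r)\geq r^2/(4\sqrt{\sigma+|r|})$ for $r\in\R$, and
\begin{equation}\label{sub}
h(\sigma+i\tau_1)-h(\sigma+i\tau_2)\geq
D_\sigma(|\tau_2|-|\tau_1|)\qquad\text{if }|\tau_1|\leq|\tau_2|.
\end{equation}
Furthermore, for any $M,\epsilon>0$ there is $C$, independent of
$\sigma$, such that
\begin{equation}\label{int}
\int_\R e^{M|r|^p-D_\sigma(r)}\,dr\leq Ce^{\epsilon\sigma^p}.
\end{equation}
\end{lemma}

\begin{proof} For $\tau\geq0$ we have
$$
-\partial_\tau h(\lambda)=\im\lambda^{1/2}
=\sqrt{\frac{|\lambda|-\sigma}2}=\frac{\tau}{2\re\lambda^{1/2}}
\geq\frac\tau{2\sqrt{\sigma+\tau}}.
$$
Integration gives the first claim. The displayed derivative increases
with $\tau$, which gives (\ref{sub}). Now choose $\delta>0$ with
$M\delta^p\leq\epsilon/2$. The interval $|r|\leq\delta\sigma$
contributes at most $2\delta\sigma e^{\epsilon\sigma^p/2}$ to
(\ref{int}). Outside this interval
$D_\sigma(r)\geq|r|^{3/2}/(4\sqrt{1+1/\delta})$. Since $p<3/2$, the
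remaining contribution is bounded independently of $\sigma$.
\end{proof}

\subsection{The semigroup and the resolvent}

We normalize the Fourier transform by $\widehat f(\xi)=\int
f(x)e^{ix\xi}dx$. Let $M_t$ be the multiplication by $e^{-itx/2}$ and
let $W_t$ be the convolution with $\gamma_t$. Then
\begin{equation}\label{fact}
U_t=e^{-t^3/12}M_tW_tM_t,
\end{equation}
and for $f\in\sch(\R)$,
\begin{equation}\label{four}
\widehat{Af}=T\widehat f,\qquad \widehat{U_tf}(\xi)=
e^{-(\xi^3-(\xi-t)^3)/3}\widehat f(\xi-t).
\end{equation}
Thus, with $U_0=I$, the operators $U_t$ form a strongly continuous
semigroup on $\sch(\R)$, and
\begin{equation}\label{gen}
\tfrac{d}{dt}U_tf=-U_tAf=-AU_tf.
\end{equation}

Let $\kk$ be the Fr\'echet space of all $f\in C^\infty(\R)$ for which
the norms
$$
\|f\|_n=\max_{0\leq j\leq n}\,\sup_{x\in\R}e^{n|x|}|f^{(j)}(x)|
\qquad(n\in\N)
$$
are finite. By (\ref{fact}),
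\begin{equation}\label{decay}
\|U_tf\|_n\leq2(1+t)^{2n}e^{n^2t-t^3/12}\|f\|_n.
\end{equation}
A bounded sequence in $\kk$ that converges in $\sch(\R)$ converges in
$\kk$. Hence the semigroup is strongly continuous on $\kk$, and
(\ref{gen}) holds in $\kk$. It follows from (\ref{gen}) and
(\ref{decay}) that $A-\lambda$ is an automorphism of $\kk$ for every
$\lambda\in\C$, with
\begin{equation}\label{res}
(A-\lambda)^{-1}f=\int_0^\infty e^{\lambda t}U_tf\,dt.
\end{equation}
For $\lambda\in\Pi$ and $x,y\in\R$, put
$$
G_\lambda(x,y)=k_+(\lambda-i\min\{x,y\})\,k_-(\lambda-i\max\{x,y\}).
$$

\begin{lemma}\label{green} There is a constant $\kappa\neq0$ such
that for all $\lambda\in\Pi$ and $x,y\in\R$,
\begin{equation}\label{gr1}
\int_0^\infty e^{\lambda t}u_t(x,y)\,dt=\kappa\,G_\lambda(x,y).
\end{equation}
Moreover,
\begin{equation}\label{gr2}
|G_\lambda(x,y)-k(\lambda-ix)k(\lambda-iy)|\leq Ce^{-D_\sigma(x-y)}.
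\end{equation}
\end{lemma}

\begin{proof} The functions $e_\pm(x)=k_\pm(\lambda-ix)$ solve
$(A-\lambda)e=0$. By (\ref{airy}), $e_+$ tends to $0$ at $-\infty$
and $e_-$ tends to $0$ at $+\infty$. Their difference
$\Ai(\lambda-ix)$ is unbounded at both ends. So $e_+$ and $e_-$ are
linearly independent, and the equation has no non-zero bounded
solutions. The Wronskian $e_+'e_--e_+e_-'$ is a non-zero constant
independent of $\lambda$. Let $\kappa$ be its reciprocal. If $f$ is
smooth and compactly supported, then $\kappa\int
G_\lambda(\cdot,y)f(y)\,dy$ is a bounded solution of
$(A-\lambda)v=f$, and so coincides with (\ref{res}). Both sides of
(\ref{gr1}) are continuous in $(x,y)$, and (\ref{gr1}) follows.

In (\ref{gr2}) we may assume that $x\leq y$. If $x\leq\tau<y$, the
difference is zero. Otherwise, by (\ref{jump}), it equals
$$
-k_+(\lambda-ix)\Ai(\lambda-iy)\ \ \text{if }y\leq\tau,\qquad
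\Ai(\lambda-ix)\,k_-(\lambda-iy)\ \ \text{if }\tau<x.
$$
In both cases $\Ai$ is evaluated at the point closer to the real
axis, and the distances of the two points from that axis differ by
$y-x$. It remains to apply (\ref{airy}) and (\ref{sub}).
\end{proof}

\subsection{Almost holomorphic functions in a half-plane}

We use the Carleman--Tsuji inequality in the following form; see
\cite[Chapter~III]{tsu} or \cite[Chapter~8]{hay}.

\begin{lemma}\label{tsuji} Let $v\not\equiv0$ be a continuous
non-negative subharmonic function on $\C$ vanishing in the left
half-plane. Let $\theta(r)$ be the Lebesgue measure of the set
$\{\theta\in(-\pi,\pi):v(re^{i\theta})>0\}$. Then there are $r_0>0$
and $C$ such that for all $r\geq r_0$ we have $\theta(r)>0$ and
$$
\log\max_{|\lambda|=2r}v(\lambda)\geq\pi\int_{r_0}^r
\frac{dt}{t\,\theta(t)}-C.
$$
\end{lemma}

Let $\dbar=\frac12(\partial_\sigma+i\partial_\tau)$. We say that a
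$C^1$ function $F$, defined in a neighbourhood of $\Pi$, is {\it
admissible} if
\begin{itemize}\itemsep-2pt
\item $F$ is bounded on the line $\sigma=1$;
\item $|F(\lambda)|\leq C\exp(C|\lambda|^{3/2})$ on $\Pi$;
\item $\dbar F$ is bounded and integrable on $\Pi$.
\end{itemize}

\begin{lemma}\label{tract} Let $F_1$ and $F_2$ be admissible and let
$\pi/3<\theta_0<\pi/2$. If $F_1F_2$ is bounded on
$\Gamma=\{\lambda\in\Pi:|\arg\lambda|\leq\theta_0\}$, then $F_1$ or
$F_2$ is bounded on $\Pi$.
\end{lemma}

\begin{proof} Suppose that both are unbounded. Take $M\geq1$ such
that $|F_1F_2|\leq M^2$ on $\Gamma$ and $|F_1|,|F_2|<M$ on the line
$\sigma=1$. The sets $\Omega_j=\{\lambda\in\Pi:|F_j(\lambda)|>M\}$ are
open in $\C$, and $|F_j|=M$ on $\partial\Omega_j$. Also,
$\Omega_1\cap\Omega_2\cap\Gamma=\varnothing$.

Let $\varrho_j=\dbar F_j/F_j$ on $\Omega_j$ and $\varrho_j=0$
elsewhere. Since $\varrho_j$ is bounded and integrable, its
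convolution $w_j$ with $1/(\pi\lambda)$ is bounded and continuous,
and $\dbar w_j=\varrho_j$ in the sense of distributions. By Weyl's
lemma, local branches of $\log F_j-w_j$ are holomorphic in
$\Omega_j$. Hence $\log|F_j|-\re w_j$ is harmonic there. Put
$$
v_j=\max\bigl\{0,\ \log(|F_j|/M)-\re w_j-\sup|w_j|-1\bigr\}\ \
\text{on }\Omega_j,
$$
and $v_j=0$ elsewhere. This function vanishes near each point of
$\partial\Omega_j$, so it is continuous and subharmonic on $\C$. It
is non-zero because $F_j$ is unbounded, and $v_j(\lambda)\leq
C(1+|\lambda|^{3/2})$.

Let $\theta_j(r)$ be the function associated with $v_j$ in
Lemma~\ref{tsuji}. The two sets of angles lie in $(-\pi/2,\pi/2)$ and
have no common points in $[-\theta_0,\theta_0]$. Therefore
$\theta_1+\theta_2\leq2\theta_0+2(\pi-2\theta_0)=2(\pi-\theta_0)$, and
for large $r$,
$$
\frac\pi{\theta_1(r)}+\frac\pi{\theta_2(r)}\geq
\frac{4\pi}{\theta_1(r)+\theta_2(r)}\geq\nu,\qquad\text{where }
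\nu=\frac{2\pi}{\pi-\theta_0}>3.
$$
Adding the two inequalities of Lemma~\ref{tsuji}, we get $3\log
r+C\geq\nu\log r$ for all large $r$, which is absurd.
\end{proof}

\section{Proof of Theorem~\ref{uniq}}

\subsection{The Airy transform}

For $\beta\in\R$, let $E_\beta$ be the space of continuous functions
$f$ on $\R$ with $f(x)=O(e^{\beta|x|^p})$. For $f\in E_\beta$ and
$\re\lambda>0$, define
$$
f^\sharp(\lambda)=\int_\R k(\lambda-ix)f(x)\,dx
=\int_{-\infty}^\tau k_+(\lambda-ix)f(x)\,dx+\int_\tau^\infty
k_-(\lambda-ix)f(x)\,dx.
$$

\begin{lemma}\label{sharp} If $f\in E_\beta$, then $f^\sharp$ is of
class $C^1$ and
\begin{equation}\label{dbar}
\dbar f^\sharp(\lambda)=\tfrac i2\Ai(\sigma)f(\tau).
\end{equation}
For every $\beta'>\beta$ there is $C$ such that
$|f^\sharp(\lambda)|\leq C\exp(\sigma^{3/2}+\beta'|\tau|^p)$ on $\Pi$.
\end{lemma}

\begin{proof} The integrands in the last two integrals are
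holomorphic in $\lambda$. Together with their $\lambda$-derivatives,
they are $O(e^{-\delta|x|^{3/2}})$ for some $\delta>0$, locally
uniformly in $\lambda$. So $f^\sharp$ is of class $C^1$, and only the
variable limit $\tau$ contributes to $\dbar f^\sharp$. With
(\ref{jump}), this gives (\ref{dbar}). By (\ref{airy}) and
(\ref{tri}), there is $M$ for which
$$
|k(\lambda-ix)f(x)|\leq C\exp\bigl(\tfrac23\sigma^{3/2}
-D_\sigma(\tau-x)+\beta'|\tau|^p+M|\tau-x|^p\bigr).
$$
Now apply (\ref{int}) with $\epsilon=1/3$.
\end{proof}

\begin{lemma}\label{prod} Let $f$ and $g$ satisfy the hypotheses of
Theorem~\ref{uniq}. Then for every $\epsilon>0$ there is $C$ such
that $|f^\sharp(\lambda)g^\sharp(\lambda)|\leq Ce^{\epsilon\sigma^p}$
on $\Pi$.
\end{lemma}

\begin{proof} Since $a>b$, (\ref{tri}) provides $\delta,M>0$ such
that
\begin{equation}\label{fg}
|g(x)f(y)|\leq C\exp(-\delta|y|^p+M|x-y|^p).
\end{equation}
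Young's inequality gives $M|r|^p\leq r^2/8t+Ct^{p/(2-p)}$. Hence
$$
\iint|u_t(x,y)g(x)f(y)|\,dx\,dy\leq
C\exp\bigl(Ct^{p/(2-p)}-t^3/12\bigr).
$$
Here $p/(2-p)<3$. We may therefore multiply the equality $\int
g\,U_tf=0$ by $e^{\lambda t}$, integrate over $t>0$ and use Fubini's
theorem. By (\ref{gr1}), the result is $\iint
G_\lambda(x,y)g(x)f(y)\,dx\,dy=0$. According to (\ref{gr2}) and
(\ref{fg}),
$$
|f^\sharp(\lambda)g^\sharp(\lambda)|\leq C\int_\R
e^{-\delta|y|^p}dy\int_\R e^{M|r|^p-D_\sigma(r)}\,dr,
$$
and (\ref{int}) completes the proof.
\end{proof}

\subsection{Normalizing factors}

Fix $q\in(p,3/2)$ and $\theta_0\in(\pi/3,\pi/2p)$. Both intervals are
non-empty since $p<3/2$. For $\re\lambda>0$, let
$$
\psi(\lambda)=\frac{\lambda^p}{|\cos(\pi p/2)|}\ \ \text{if }p>1,
\qquad\psi(\lambda)=\frac2\pi\lambda\log\lambda\ \ \text{if }p=1.
$$
For every $\delta>0$ there is $C$ such that
\begin{equation}\label{psi1}
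\bigl|\re\psi(\lambda)+|\tau|^p\bigr|\leq\delta|\tau|^p+C\sigma^q
\qquad(\lambda\in\Pi).
\end{equation}
For $p>1$, this holds because $\re\psi$ is homogeneous of degree $p$
and extends continuously to the imaginary axis, where it equals
$-|\tau|^p$. For $p=1$, it follows from the formula
$$
\re\psi(\lambda)+|\tau|=\tfrac2\pi\bigl(\sigma\log|\lambda|+
|\tau|\arctan(\sigma/|\tau|)\bigr),
$$
in which the last product is at most $\sigma$, and from Young's
inequality applied to $\sigma\log|\lambda|$. Next, since
$p\theta_0<\pi/2$, there is $c_0>0$ such that
\begin{equation}\label{psi2}
\re\psi(\lambda)\geq c_0|\lambda|^p\quad\text{and}\quad
\re\psi(\lambda)/|\lambda|\to\infty\qquad\text{as
$\lambda\to\infty$ with $|\arg\lambda|\leq\theta_0$.}
\end{equation}

For $c\in\R$, let $\hh_c$ be the linear span of the functions
$$
\lambda^\alpha(\log\lambda)^je^{c\psi(\lambda)+t\lambda}
\qquad(\alpha,t\in\R,\ j\in\Z_+).
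$$
This space is closed under differentiation and under multiplication
by $\lambda$. Each $H\in\hh_c$ is holomorphic for $\re\lambda>0$, and
$|H(\lambda)|\leq C\exp(C|\lambda|^q)$ for $\re\lambda\geq1/2$. By
(\ref{psi1}), for every $c'<c$,
\begin{equation}\label{hest}
|H(\lambda)|\leq C\exp(C\sigma^q-c'|\tau|^p)\qquad(\lambda\in\Pi).
\end{equation}
The next lemma is the heart of the argument. It is where the
condition $p\geq1$ is essential.

\begin{lemma}\label{unb} Let $f\in E_\beta$ and $c>\beta$. Then
$Hf^\sharp$ is admissible for every $H\in\hh_c$. If $f\neq0$, then
there is $H\in\hh_c$ such that $Hf^\sharp$ is unbounded on $\Pi$.
\end{lemma}

\begin{proof} Fix $\beta<\beta'<c'<c$ and put $\delta=c'-\beta'$. By
Lemma~\ref{sharp}, (\ref{airy}) and (\ref{hest}), on $\Pi$ we have
$$
|Hf^\sharp|\leq C\exp(C\sigma^{3/2}-\delta|\tau|^p),\qquad
|\dbar(Hf^\sharp)|\leq C\exp(-\tfrac12\sigma^{3/2}-\delta|\tau|^p).
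$$
Thus $Hf^\sharp$ is admissible. Suppose now that $Hf^\sharp$ is
bounded on $\Pi$ for every $H\in\hh_c$. We have to prove that $f=0$.

{\bf Step 1: a family of functions orthogonal to $f$.} For
$H\in\hh_c$, $\sigma\geq1$ and $x\in\R$, put
$$
\Lambda_\sigma H(x)=\int_\R k(\sigma+i\tau)H(\sigma+i\tau+ix)\,d\tau.
$$
Apply Cauchy's theorem to $k_\pm(\zeta)H(\zeta+ix)$ in the two
half-strips $1\leq\re\zeta\leq\sigma$, $\pm\im\zeta\geq0$. In view of
(\ref{jump}), we get
$$
\Lambda_\sigma H(x)=\Lambda_1H(x)+i\int_1^\sigma\Ai(r)H(r+ix)\,dr.
$$
Hence, as $\sigma\to\infty$, $\Lambda_\sigma H(x)$ converges to
\begin{equation}\label{lam}
\Lambda H(x)=\Lambda_1H(x)+i\int_1^\infty\Ai(r)H(r+ix)\,dr.
\end{equation}
By (\ref{tri}), there is $M$ such that
$-c'|\tau+x|^p\leq-\beta'|x|^p+M|\tau|^p$. Together with
(\ref{airy}), (\ref{int}) and (\ref{hest}), this yields
\begin{equation}\label{dom}
|\Lambda_\sigma H(x)|\leq Ce^{-\beta'|x|^p},\qquad\text{with $C$
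independent of $\sigma$.}
\end{equation}
The same estimates justify the use of Fubini's theorem in
$$
\int_\R f(x)\Lambda_\sigma H(x)\,dx=\int_\R
H(\sigma+i\tau)f^\sharp(\sigma+i\tau)\,d\tau.
$$
Since $\lambda^2H\in\hh_c$, the function $\lambda^2Hf^\sharp$ is
bounded, and the right-hand side is $O(1/\sigma)$. By (\ref{dom}) and
dominated convergence,
\begin{equation}\label{orth}
\int_\R f(x)\Lambda H(x)\,dx=0\qquad\text{for every }H\in\hh_c.
\end{equation}

{\bf Step 2: the family is closed under multiplication by $x$.} We
use the equation $k_\pm''=\zeta k_\pm$ and integrate by parts twice
on each of the half-lines $\pm\tau>0$. With $\zeta=\sigma+i\tau$,
\begin{align*}
\Lambda_\sigma(\lambda H)(x)-ix\Lambda_\sigma H(x)
&=\int_\R\zeta k(\zeta)H(\zeta+ix)\,d\tau\\
&=\Lambda_\sigma(H'')(x)+i\bigl(\Ai'(\sigma)H(\sigma+ix)
-\Ai(\sigma)H'(\sigma+ix)\bigr).
\end{align*}
The last term tends to $0$ as $\sigma\to\infty$. Therefore
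$ix\Lambda H=\Lambda(\lambda H-H'')$, and $\lambda H-H''\in\hh_c$. By
(\ref{orth}) and induction, all moments of $f\cdot\Lambda H$ vanish.
By (\ref{dom}) and the inequality $p\geq1$, this function decays
exponentially. Its Fourier transform is thus holomorphic in a strip
around $\R$, with zero Taylor series at $0$. We conclude that
\begin{equation}\label{zero}
f\cdot\Lambda H=0\qquad\text{for every }H\in\hh_c.
\end{equation}

{\bf Step 3: the family is non-trivial.} Let
$H_t=e^{c\psi+t\lambda}$ with $t>0$, and consider (\ref{lam}) for
$H=H_t$ and $x=0$. The first term is $O(e^t)$ as $t\to+\infty$. The
integral in the second term has the positive integrand
$\Ai(r)e^{c\psi(r)+tr}$, so it exceeds a positive multiple of
$e^{2t}$. Hence $\Lambda H_t(0)\neq0$ for large $t$. The integrals in
(\ref{lam}) define a holomorphic function of $x$ in the strip $|\im
x|<1/2$. So the zeros of $\Lambda H_t$ are isolated. Since $f$ is
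continuous, (\ref{zero}) implies that $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniq}] Suppose that $f\neq0$ and
$g\neq0$, and pick $b<c_2<c_1<a$. Since $f\in E_{-a}$ and $g\in E_b$,
Lemma~\ref{unb} provides $H_1\in\hh_{-c_1}$ and $H_2\in\hh_{c_2}$
such that $F_1=H_1f^\sharp$ and $F_2=H_2g^\sharp$ are admissible and
unbounded on $\Pi$. Apply Lemma~\ref{prod} with
$\epsilon=c_0(c_1-c_2)/2$. We obtain
$$
|F_1(\lambda)F_2(\lambda)|\leq
C\exp\bigl(-(c_1-c_2)\re\psi(\lambda)+C|\lambda|+\epsilon\sigma^p\bigr)
\qquad(\lambda\in\Pi).
$$
By (\ref{psi2}), the right-hand side is bounded on the part of $\Pi$
where $|\arg\lambda|\leq\theta_0$. This contradicts
Lemma~\ref{tract}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Two things remain to be done. We must pass from the powers of $A$ to
the semigroup, and from functionals to functions. In
Lemma~\ref{scale} and Proposition~\ref{key} we assume that
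$2/3<s\leq1$, and we put $p=1/s\in[1,3/2)$. Formula (\ref{fact}) will
be used for complex $t$ with $\re t>0$ as well.

\subsection{Estimates in the scale $B_a$}

\begin{lemma}\label{scale} Let $0<b<a$.
\begin{itemize}\itemsep-2pt
\item[\rm(a)] $|A^jf|_b\leq C^{j+1}j!^2|f|_a$ for all $j\in\Z_+$ and
$f\in B_a$.
\item[\rm(b)] There is $r\geq1$ such that, on the disk
$\Delta=\{t:\re(1/t)>r\}$, $t\mapsto U_t$ is a holomorphic family of
bounded operators from $B_a$ to $B_b$ with $\|U_t\|\leq
C|t|^{-1/2}$. For every $f\in B_a$, $U_tf\to f$ in $B_b$ as
$t\downarrow0$.
\item[\rm(c)] For each sufficiently small $t>0$, the map $y\mapsto
u_t(\cdot,y)$ is continuous from $\R$ to $B_b$, and
$|u_t(\cdot,y)|_b=O(e^{a|y|^p})$.
\end{itemize}
\end{lemma}

\begin{proof} Let $b\leq b'<a'\leq a$. We have
$$
(j+1)\Bigl(\frac{b'}{a'}\Bigr)^j\leq\frac{a'}{a'-b'},\qquad
|x|e^{-(a'-b')|x|^p}\leq1+\frac1{a'-b'},\qquad
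(xf)^{(j)}=xf^{(j)}+jf^{(j-1)}.
$$
Since $0<s\leq1$, it follows that
$$
|f'|_{b'}+|xf|_{b'}\leq\frac{C}{a'-b'}|f|_{a'},
$$
with $C$ depending only on $a$. Divide $[b,a]$ into $j$ equal parts.
We see that any product of $j$ factors, each equal to $d/dx$ or to
$x$, maps $B_a$ to $B_b$ with norm at most $(Cj)^j\leq(Ce)^jj!$. The
operator $A^j$ is a sum of $2^j$ unimodular multiples of such
products, with at most $2j$ factors each. As $(2j)!\leq4^jj!^2$, this
proves (a). It also shows that the series $M_t=\sum_j(-itx/2)^j/j!$
converges, for small complex $t$, in the norm of operators from $B_a$
to $B_b$.

Let $V_yf(x)=f(x-y)$. By (\ref{tri}), $|V_yf|_b\leq
e^{C|y|^p}|f|_a$. Applying this to $f'$, with an intermediate index,
we get $|V_yf-f|_b\leq C|y|e^{C|y|^p}|f|_a$. In particular, $y\mapsto
V_y$ is norm continuous as a family of operators from $B_a$ to $B_b$.
If $\re(1/t)>1$, then $|\gamma_t(y)|\leq|t|^{-1/2}e^{-y^2/4}$. Since
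$p<2$, the operator $W_t=\int\gamma_t(y)V_y\,dy$ from $B_a$ to $B_b$
is holomorphic in such $t$ and has norm at most $C|t|^{-1/2}$. It
tends to the inclusion map as $t\downarrow0$. These statements about
$M_t$ and $W_t$ hold for every pair of indices. Inserting two indices
between $b$ and $a$ and using (\ref{fact}), we obtain (b).

Finally, $u_t(\cdot,y)=e^{-t^3/12-ity/2}M_tV_y\gamma_t$. Cauchy's
estimates give $|\gamma_t^{(j)}(x)|\leq
C^{j+1}j!^{1/2}e^{-x^2/8t}$ for fixed $t>0$, so $\gamma_t$ belongs to
every $B_c$. Let $b<b'<a$. By (\ref{tri}), $b'|x|^p\leq
a|y|^p+c|x-y|^p$ for some $c>b'$. Hence $|V_y\gamma_t|_{b'}\leq
e^{a|y|^p}|\gamma_t|_c$. Since $M_t$ maps $B_{b'}$ boundedly to $B_b$
for small $t$, (c) follows.
\end{proof}

\begin{proposition}\label{key} Let $0<b<a$, $f\in B_a\setminus\{0\}$
and $\phi\in B_b'$. If $\phi(A^jf)=0$ for all $j\in\Z_+$, then $\phi$
vanishes on $B_a$.
\end{proposition}

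\begin{proof} Fix $c\in(b,a)$. Let $\Delta$ be the disk given by
Lemma~\ref{scale}(b) for the pair $b<c$, and put
$\Phi(t)=\phi(U_tf)$ for $t\in\Delta$. We first show that $\Phi=0$.
This is the Watson--Nevanlinna argument (see \cite{sok}).

Each $A^jf$ belongs to $B_c$, so $t\mapsto U_tA^jf$ is a holomorphic
$B_b$-valued function on $\Delta$. Its derivative is $-U_tA^{j+1}f$.
Indeed, this holds for real $t$ by (\ref{gen}), and hence on all of
$\Delta$. By Lemma~\ref{scale},
$$
|\Phi^{(j)}(t)|\leq C^{j+1}j!^2|t|^{-1/2}\ \ \text{on }\Delta,\qquad
\lim_{t\downarrow0}\Phi^{(j)}(t)=(-1)^j\phi(A^jf)=0.
$$
Let $t\in\Delta$ and let $t_0\in\Delta$ be real. The bound for
$\Phi^{(j+1)}$ on the segment $[\theta t,\theta t_0]$ shows that
$\Phi^{(j)}(\theta t)-\Phi^{(j)}(\theta t_0)=O(\theta^{1/2})$ as
$\theta\downarrow0$. So $\Phi^{(j)}(\theta t)\to0$ for every $j$, and
Taylor's formula gives
$$
|\Phi(t)|\leq\frac{|t|^{j+1}}{j!}\int_0^1|\Phi^{(j+1)}(\theta
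t)|\,d\theta\leq C_1^{j+1}j!\,|t|^j\qquad(j\in\Z_+,\ t\in\Delta)
$$
for some constant $C_1$. Taking for $j$ the integer part of
$1/(C_1|t|)$, we get $|\Phi(t)|\leq Ce^{-\delta/|t|}$ with
$\delta>0$. Thus $z\mapsto\Phi(1/z)$ is holomorphic in a half-plane
and is $O(e^{-\delta|z|})$ there. The logarithmic integral of a
non-zero bounded holomorphic function in a half-plane converges.
Hence $\Phi=0$.

For small $\epsilon>0$, put $g_\epsilon(y)=\phi(u_\epsilon(\cdot,y))$.
By Lemma~\ref{scale}(c) for the pair $b<c$, we have $g_\epsilon\in
E_c$. Let $c<a'<a$. If $v\in E_{-a'}$, then the integral
$U_\epsilon v=\int u_\epsilon(\cdot,y)v(y)\,dy$ converges in $B_b$,
and so
\begin{equation}\label{repr}
\phi(U_\epsilon v)=\int_\R g_\epsilon(y)v(y)\,dy.
\end{equation}
By (\ref{semi}) and (\ref{tri}), $U_tf\in E_{-a'}$ for $t>0$.
Therefore
$$
\int_\R g_\epsilon(x)U_tf(x)\,dx=\Phi(t+\epsilon)=0\qquad\text{for
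all small }t>0.
$$
The left-hand side equals $\iint u_t(x,y)g_\epsilon(x)f(y)\,dx\,dy$,
and $g_\epsilon(x)f(y)$ satisfies an estimate of the form (\ref{fg}).
Since $p\geq1$, the double integral is holomorphic in $t$ in the
region $\re t>0$, $|\im t|<\delta$, with $\delta$ as in (\ref{fg}).
Hence it vanishes for all $t>0$. As $f\neq0$, Theorem~\ref{uniq}
yields $g_\epsilon=0$. Now (\ref{repr}) gives $\phi(U_\epsilon v)=0$
for every $v\in B_a$. Letting $\epsilon\downarrow0$, we get
$\phi(v)=0$.
\end{proof}

\subsection{Completion of the proof}

By (\ref{four}), $T$ is similar to $A$ on $\Sigma_s$ and on $S_s$. So
in the complex case it is enough to consider $A$.

Let $2/3<s\leq1$. Take a non-zero $f\in\Sigma_s$ and
$\phi\in\Sigma_s'$ with $\phi(A^jf)=0$ for all $j$. The functional
$\phi$ is continuous for some norm $|\cdot|_b$, and so extends to an
element of $B_b'$. By Proposition~\ref{key}, the extension vanishes
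on $B_{b+1}\supset\Sigma_s$. Thus $A$ is transitive on $\Sigma_s$ by
Lemma~\ref{hb}.

Next, take a non-zero $f\in S_s$ and $\phi\in S_s'$ with
$\phi(A^jf)=0$ for all $j$. For all small $a>0$ we have $f\in B_a$,
and $\phi$ is continuous on $B_{a/2}$. By Proposition~\ref{key},
$\phi$ vanishes on all these spaces $B_a$, whose union is $S_s$. Thus
$A$ is transitive on $S_s$.

If $Y$ is a closed $T$-invariant subspace of the real space of real
valued functions in $\Sigma_s$, then $Y+iY$ is a closed $T$-invariant
subspace of $\Sigma_s$. So the real case follows from the complex
one.

It remains to treat the other values of $s$. If $s>1$, then
$\Sigma_s$ contains non-zero functions with compact support. The
functions in $\Sigma_s$ that vanish on $(-\infty,0]$ then form a
non-trivial closed invariant subspace for $A$. Let $1/2<s\leq2/3$.
The function $e(x)=\Ai(-ix)$ satisfies $Ae=0$ and
$|e(x)|+|e'(x)|\leq C\exp(|x|^{3/2})$. Since $1/s\geq3/2$, the
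formula $\phi(f)=\int e(x)f(x)\,dx$ defines an element of
$\Sigma_s'$. It is non-zero, because $\Sigma_s$ contains the
functions $\exp(-x^2+i\xi x)$ for all $\xi\in\R$. Integration by
parts gives $\phi(Af)=0$ for every $f\in\Sigma_s$. Hence the kernel
of $\phi$ is a non-trivial closed invariant subspace for $A$. \qed

\section{Proof of Theorem~\ref{schw}}

Under the substitution $y=\sinh x$ we have $1+|y|\asymp e^{|x|}$,
$$
\frac d{dx}=\sqrt{1+y^2}\,\frac d{dy}\qquad\text{and}\qquad
\frac d{dy}=\frac1{\cosh x}\frac d{dx}.
$$
So this substitution is an isomorphism between $\sch(\R)$ and $\kk$,
and it carries $L$ to $A$. We already know that $A$ is an
automorphism of $\kk$. We have to show that $R=A^{-1}$ is transitive
on $\kk$.

Let $f\in\kk\setminus\{0\}$ and $\phi\in\kk'$ satisfy $\phi(R^jf)=0$
for all $j$. By (\ref{res}) and the semigroup law,
$$
R^{j+1}f=\frac1{j!}\int_0^\infty t^jU_tf\,dt.
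$$
Hence all moments of the continuous function $t\mapsto\phi(U_tf)$ on
$[0,\infty)$ vanish. By (\ref{decay}), its Laplace transform is
entire. Therefore $\phi(U_tf)=0$ for all $t\geq0$.

Choose $n$ such that $\phi$ is continuous for $\|\cdot\|_n$, and let
$\epsilon>0$. The map $y\mapsto u_\epsilon(\cdot,y)$ is continuous
from $\R$ to $\kk$, and $\|u_\epsilon(\cdot,y)\|_m=O(e^{m|y|})$ for
every $m\in\N$. Thus $g_\epsilon(y)=\phi(u_\epsilon(\cdot,y))$ is
continuous and $O(e^{n|y|})$, and (\ref{repr}) holds for every
$v\in\kk$. In particular, $\int g_\epsilon\,U_tf=\phi(U_{t+\epsilon}f)=0$
for all $t>0$. Theorem~\ref{uniq} with $p=1$, $b=n$ and $a=n+1$ gives
$g_\epsilon=0$. So $\phi(U_\epsilon v)=0$ for all $v\in\kk$ and
$\epsilon>0$, whence $\phi=0$. By Lemma~\ref{hb}, $R$ is transitive.
\qed

\section{Proof of Theorem~\ref{pde}}

\subsection{The operator $P$}

Let $s=1$. We use the Zak transform \cite{zak}
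$$
Zf(z,w)=\sum_{n\in\Z}f(z+n)e^{2\pi inw}.
$$
For $r>0$, let $\Theta_r$ be the Banach space of holomorphic
functions on the tube $|\im z|<r$, $|\im w|<r$ that satisfy
(\ref{theta}) and are bounded on its part where $0\leq\re z\leq1$.
Then $\Theta$ is the projective limit and $\Theta^{\rm an}$ is the
inductive limit of the spaces $\Theta_r$.

Let $a>2\pi r$. By Taylor's formula, each $f\in B_a$ extends
holomorphically to the strip $|\im z|<r$, where $|f(z)|\leq
C|f|_ae^{-a|\re z|}$. Hence $Z$ maps $B_a$ continuously to
$\Theta_r$. Conversely, let $F\in\Theta_r$ and put
$f(z)=\int_0^1F(z,w)\,dw$. By (\ref{theta}),
$$
f(z+n)=\int_0^1F(z,w)e^{-2\pi inw}\,dw\qquad(n\in\Z).
$$
Shifting the path of integration, we get $|f(z)|\leq C\|F\|e^{-2\pi
r|\re z|}$ for $|\im z|<r$. By Cauchy's estimates, $F\mapsto f$ maps
$\Theta_r$ continuously to $B_a$ for every $a<r$. The last display
shows that this map is inverse to $Z$.

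Thus $Z$ is an isomorphism of $\Sigma_1$ onto $\Theta$ and of $S_1$
onto $\Theta^{\rm an}$. Clearly,
$$
Z(f')=\partial_zZf,\qquad
Z(ixf)=\bigl(iz+\tfrac1{2\pi}\partial_w\bigr)Zf.
$$
Hence $ZAZ^{-1}=P$, and part (a) follows from Theorem~\ref{main}.

\subsection{A system on $\C^2$}

The space $\Theta$ is the space of holomorphic sections of a line
bundle $\mathcal L$ on $Y=\C^2/\Z^2$. The functions $\xi=e^{2\pi iz}$
and $\eta=e^{2\pi iw}$ identify $Y$ with $(\C\setminus\{0\})^2$. Put
$$
t=\frac1{\xi\eta},\qquad u=\xi+t,\qquad v=\eta+t.
$$
The map $(u,v,t)$ is a biholomorphism of $Y$ onto the surface
$t(u-t)(v-t)=1$ in $\C^3$. This equation is monic of degree $3$ in
$t$. Hence $\mu=(u,v):Y\to\C^2$ is a proper map with finite fibres.
By the Weierstrass division theorem, the direct image $\mu_*\mathcal
O_Y$ of the structure sheaf is a free $\mathcal O_{\C^2}$-module with
basis $1,t,t^2$.

The preimage of a small neighbourhood of a point of $\C^2$ is a
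disjoint union of small neighbourhoods of at most three points, so
$\mathcal L$ is trivial over it. Therefore $\mu_*\mathcal L$ is
locally free of rank $3$. By Grauert's theorem \cite{gra}, every
holomorphic vector bundle on $\C^2$ is holomorphically trivial.
Consequently, there are $F_1,F_2,F_3\in\Theta$ such that
$$
J:H(\C^2,\C^3)\to\Theta,\qquad
J(h_1,h_2,h_3)=\sum_{j=1}^3(h_j\circ\mu)F_j
$$
is a bijection. It is continuous, and so is an isomorphism by the
open mapping theorem.

For an entire function $h$ on $\C^2$,
$$
P\bigl((h\circ\mu)F_j\bigr)=(h\circ\mu)PF_j
-2\partial_z(h\circ\mu)\,\partial_zF_j
-\bigl(\partial_z^2-\tfrac1{2\pi}\partial_w\bigr)(h\circ\mu)\cdot F_j.
$$
The functions $PF_j$ and $\partial_zF_j$ belong to $\Theta$, and the
derivatives of $\mu$ are $\Z^2$-periodic. By the chain rule, the
right-hand side equals
$\sum_{|\alpha|\leq2}((\partial^\alpha h)\circ\mu)F_{j,\alpha}$, where
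the functions $F_{j,\alpha}\in\Theta$ do not depend on $h$. Let
$C_\alpha$ be the matrix whose $j$th column is $J^{-1}F_{j,\alpha}$.
Then $J^{-1}PJ=\sum_{|\alpha|\leq2}C_\alpha\partial^\alpha$. This
operator is transitive by part (a). \qed

\section{Open problems}

The passage to matrices in Theorem~\ref{pde}(b) served to trivialize
the bundle $\mathcal L$. We do not know whether it can be avoided.

\begin{question}\label{q1} Is there a scalar differential operator of
finite order with entire coefficients that is transitive on
$H(\C^n,\C)$ for some $n$?
\end{question}

Our proof uses the gap $a>b$ between the decay of a vector and the
growth of a functional. This gap is not available in a single Banach
space.

\begin{question}\label{q2} Is any classical operator transitive on a
classical infinite dimensional Banach space?
\end{question}

The operators $T$ and $A$ do have non-trivial closed invariant
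subsets. Indeed, $\|U_t\|\leq e^{-t^3/12}$ on $L^2(\R)$, so the
$L^2$-operator norm of $A^{-j}$ tends to $0$. Thus every non-zero
orbit of $A$ in $\kk$ tends to infinity in the $L^2$ norm, and is a
closed set.

\begin{question}\label{q3} Is there an operator, given by a closed
formula on a classical Fr\'echet space, for which every non-zero
vector is hypercyclic?
\end{question}

\end{document}
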